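\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{case}{Case}
\newtheorem{claim}{Claim}[case]
\def\eps{\varepsilon}
\DeclareMathOperator{\tes}{tes}

\title{Total Edge Irregularity Strength of All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\ne K_5$ be a graph with $m\ge1$ edges, maximum degree $\Delta$ and no isolated
vertices. We prove that the vertices and edges of $G$ have positive integer weights
$\hat w$, none larger than
$\max\{\lceil\frac{m+2}{3}\rceil,\lceil\frac{\Delta+1}{2}\rceil\}$, for which the sums
$\hat w(u)+\hat w(uv)+\hat w(v)$, $uv\in E(G)$, are pairwise distinct. This settles a
conjecture of Ivan\v{c}o and Jendrol', which Pfender had proved for $m\ge 7\times10^{10}$.
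\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $m\ge 1$ edges and maximum degree $\Delta$.
Isolated vertices play no role below, and we assume that there are none. A weighting
$\hat w:V\cup E\to\{1,\dots,k\}$ is \emph{edge irregular} if the $m$ sums
\[
\hat w(u)+\hat w(uv)+\hat w(v),\qquad uv\in E,
\]
are pairwise distinct. The least $k$ admitting such a weighting is the \emph{total edge
irregularity strength} $\tes(G)$, introduced by Ba\v{c}a, Jendrol', Miller and
Ryan~\cite{BJMR}. Only $3k-2$ sums are available, and only $2k-1$ at any one vertex.
Hence $\tes(G)\ge\max\{\frac{m+2}{3},\frac{\Delta+1}{2}\}$. For $K_5$ this bound is $4$,
whereas $\tes(K_5)=5$.

\begin{conjecture}[Ivan\v{c}o and Jendrol'~\cite{IJ}]\label{con}
If $G\neq K_5$, then
\[
\tes(G)=\max\left\{\left\lceil\frac{m+2}{3}\right\rceil,
\left\lceil\frac{\Delta+1}{2}\right\rceil\right\}.
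\]
\end{conjecture}

The conjecture is known for trees~\cite{IJ} and for complete and complete bipartite
graphs~\cite{JMS}. Brandt, Mi\v{s}kuf and Rautenbach~\cite{BMR,BMR2} proved it when
$\lceil\frac{\Delta+1}{2}\rceil\ge\frac{m+2}{3}$ and when $m>111000\Delta$. The strongest
general result we know of is the following.

\begin{theorem}[Pfender~\cite{P}]
Conjecture~\ref{con} holds if $m\ge7\times10^{10}$, and it holds if $m\ge4350\Delta$.
\end{theorem}

Very recently Barra, Saputro and Tanaka~\cite{BST} settled the case of cubic graphs.
(The preprint~\cite{X} announces the value of $\tes$ for all graphs. We have not been able
to consult its argument, and the later paper~\cite{BST} treats even the cubic case as
previously open.) Here we remove all restrictions on the size and the degrees.

\begin{theorem}\label{main}
Every graph $G\ne K_5$ with $m\ge1$ edges, maximum degree $\Delta$ and no isolated
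vertices satisfies
\[
\tes(G)=\max\left\{\left\lceil\frac{m+2}{3}\right\rceil,
\left\lceil\frac{\Delta+1}{2}\right\rceil\right\}.
\]
\end{theorem}

Section~\ref{prelim} turns suitable vertex partitions into weightings, and
Section~\ref{mainproof} finds such a partition in every graph. The proof needs neither a
computer nor the theorems above, but it borrows several ideas. Well guarded weightings are
taken from~\cite{P}. Our Lemma~\ref{frame} develops \cite[Lemma~6]{P}, in which two sets
receive the extreme weights and the other vertices receive graded weights; vertex
weightings with only the two extreme values go back to~\cite{IJ}. In place of the
concentration inequality used in~\cite{P}, we maximize a quadratic form over fractional
bipartitions, as is done in graph partitioning~\cite{HK}. An exchange argument in the
manner of Motzkin and Straus~\cite{MS} shows that the fractional vertices form a clique.
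Rounding this clique causes a loss, which we recover by giving two of its vertices
intermediate weights.

For disjoint $X,Y\subseteq V$, let $e(X)$ be the number of edges inside $X$, and $e(X,Y)$
the number of edges between $X$ and $Y$. The number of neighbors of $v$ in $X$ is $d_X(v)$.
We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

\section{Preliminary Results}\label{prelim}

Let $s+1$ be the value claimed in Theorem~\ref{main}. The case $s=0$ is a single edge.
Adding components isomorphic to $K_2$ cannot decrease $\tes$ or produce $K_5$. So from now on
\[
s\ge1,\qquad m=3s+1,\qquad \Delta\le 2s+1 .
\]
For $w:V\to\{0,\dots,s\}$ and $e=uv$, call $w(e)=w(u)+w(v)$ the \emph{sum} of $e$.
As in~\cite{P}, $w$ is \emph{well guarded} if, for $0\le i\le 2s$, the number of edges with
sum at most $i$ lies between $i+1$ and $i+s+1$. Equivalently, for $1\le t\le s$,
\begin{align}
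t&\le|\{e: w(e)<t\}|\le s+t,\label{low}\\
s+1-t&\le|\{e: w(e)\ge s+t\}|\le 2s+1-t.\label{high}
\end{align}
Call $G$ \emph{good} if it has a well guarded weighting.

\begin{fact}[\cite{P}]\label{guard}
If $G$ is good, then $\tes(G)\le s+1$.
\end{fact}

Indeed, list the edges as $e_0,\dots,e_{3s}$ by increasing sum. Then $0\le j-w(e_j)\le s$.
Give $e_j$ the weight $j-w(e_j)$, and add $1$ to all vertex and edge weights.

A list of nonnegative integers is \emph{parked} if it can be arranged as
$\sigma_0,\sigma_1,\dots$ with $\sigma_i\le i$ for all $i$; this is the usual parking
function condition. A set of edges is parked if the list of its sums is.

\begin{fact}\label{park}
Consider a parked list of length $P$, and let $0\le t\le P$. Let
$c_1,\dots,c_n\in\{0,\dots,c\}$, with no nonzero value repeated. If $c=0$ or $t+c<P+n$,
then the list remains parked when $t+c_1,\dots,t+c_n$ are appended.
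\end{fact}

To see this, sort the $c_i$ increasingly. If $c_i=0$ then $t+c_i\le P$, and otherwise
$t+c_i\le t+c-(n-i)\le P+i-1$.

\begin{lemma}\label{peel}
Let $A\subseteq V$, let $\delta\ge1$ be an integer, and let $o:A\to\mathbb Z_{\ge0}$,
extended additively to subsets. Suppose that $e(A)\ge2\delta$ and $o(A)\ge2\delta$, and that
$o(A-z)\ge\delta$ for every $z\in A$ with $e(A-z)<\delta$. Then there are distinct
$u_1,\dots,u_p\in A$ with $o(u_i)\ge1$ and
$\sum_{i<p}o(u_i)<\delta\le\sum_{i\le p}o(u_i)$ such that the edges of $G[A]$ are parked
under the weighting
\[
w(u_i)=\delta-\sum_{l<i}o(u_l),\qquad w=0\text{ on the rest of }A.
\]
\end{lemma}

\begin{proof}
Note that the positive weights are distinct. We use induction on $\delta$.

Suppose first that $e(A-z)<\delta$ for some $z$, so that $d_A(z)>\delta$. Order the
vertices $u\in A-z$ with $o(u)\ge1$ by increasing $d_{A-z}(u)/o(u)$, and let
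$u_1,\dots,u_p$ be the shortest initial segment whose $o$-values add up to at least
$\delta$. As $2e(A-z)<2o(A-z)$, we have
\[
\sum_{l<i}d_{A-z}(u_l)\le2\sum_{l<i}o(u_l)=2\delta-2w(u_i).
\]
By Fact~\ref{park} the edges at $z$ are parked; they take the positions
$0,\dots,d_A(z)-1$. Fill the other positions downwards from $e(A)-1$: first with the
remaining edges at $u_1$ in order of decreasing sum, then with the remaining edges at
$u_2$, and so on, and finally with the remaining edges of sum $0$. The $k$th edge listed
for $u_i$ has sum at most $\max\{2w(u_i)-k,\,w(u_i)\}$. Its position is at least
$2w(u_i)-k$ and exceeds $\delta\ge w(u_i)$, as required.

Now suppose that $e(A-z)\ge\delta$ for all $z$. If some $u$ has $o(u)\ge\delta$, take $p=1$
and $u_1=u$. Otherwise fix $2\delta$ edges of $G[A]$. Since $o(A)\ge2\delta$, some $u_1$
with $o(u_1)\ge1$ meets at most $2o(u_1)$ of them. Put $\delta'=\delta-o(u_1)\ge1$. Then
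$e(A-u_1)\ge2\delta'$ and $o(A-u_1)\ge\delta+\delta'$, and all values of $o$ are below
$\delta$. So the induction hypothesis applies to $A-u_1$ and $\delta'$. The edges at $u_1$
can be appended by Fact~\ref{park}, because $\delta\le e(A-u_1)$ and $\delta+\delta'<e(A)$.
\end{proof}

A \emph{frame} $(A,C,B)$ is a partition of $V$ together with an ordering
$C=(x_1,\dots,x_n)$, where $n\ge0$. With $C_j=\{x_1,\dots,x_j\}$, put
\begin{align*}
P_j&=e(A)+e(A,C_j), & R_j&=e(A\cup C_j),\\
Q_j&=e(B)+e(B,C\setminus C_j), & S_j&=e(B\cup (C\setminus C_{j-1})).
\end{align*}
The \emph{deficit} of the frame is $\delta=s-Q_0$.

\begin{lemma}\label{frame}
The graph $G$ is good if it has a frame such that
\begin{itemize}
\item[(F1)] $P_n\ge s$, and $P_{j-1}+Q_j\ge s$ for $1\le j\le n$;
\item[(F2)] $R_j\le P_{j-1}+s+1$ and $S_j\le Q_j+s+1$ for $1\le j\le n$;
\end{itemize}
and, in case $\delta>0$, also
\begin{itemize}
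\item[(F3)] $n\le2$, $e(A)\le s+1$, and $d(u)\le s+1$ for all $u\in A$;
\item[(F4)] $e(A)\ge2\delta$, and $P_j+Q_j>s+\delta$ for $1\le j\le n$;
\item[(F5)] $e(A,B)\ge2\delta$, and $e(A-z,B)\ge\delta$ for all $z\in A$ with
$e(A-z)<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that there are disjoint sets $X,Y$, each spanning at least $s$ edges.
Choose them minimal, and let $x$ and $y$ have minimum degree in $G[X]$ and $G[Y]$.
Then $d_X(x)\le e(X-x)+1\le s$, and likewise $d_Y(y)\le s$. Replace the given frame by one
with $A=X-x$, $B=Y-y$, $x_1=x$ and $x_n=y$. It has $P_1,Q_{n-1}\ge s$, hence
$R_n,S_1\le2s+1$. So it satisfies (F1) and (F2), and it has $\delta\le0$ and $e(A),e(B)<s$.

If there are no such sets, then $e(B)<s$, and $\delta\le0$ implies $e(A)<s$. Moreover,
$\delta>0$ implies $d_B(u)\le s$ for all $u\in A$. Otherwise all neighbors of $u$ lie in
$B$ by (F3), and we could take $X=(A\cup C)-u$ and $Y=B+u$. Thus in all cases we may assume
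\[
e(A),e(B)\le s+1,\qquad\text{and}\qquad d_B\le s\text{ on $A$ if }\delta>0.
\]

Put $w=s$ on $B$. If $\delta\le0$, put $w=0$ on $A$ and $p=0$. Otherwise weight $A$ by
Lemma~\ref{peel} with $o=d_B$. Finally put
\[
w(x_j)=t_j=\max\{0,\ s-Q_j,\ R_j-s-1\}.
\]
At least $s$ edges meet $B$, so $t_1\le\dots\le t_n\le s$. By (F1) and (F2),
$t_j\le P_{j-1}$. If $\delta>0$, then $e(C)\le1$ and $e(C)+4\delta\le3s+1$, so
$e(C)+\delta\le s$. Together with $R_j\le P_j+e(C)$ and (F4), this gives $t_j+\delta<P_j$.

\emph{Lower bounds.} Call the $P_n$ edges that meet $A$ and avoid $B$ \emph{low}. Applying
Fact~\ref{park} to $x_1,\dots,x_n$ in turn shows that the low edges are parked. This gives
the lower bound in~\eqref{low}. Next, list the edges inside $B$, followed by the edges
from $B$ to $x_n,\dots,x_1,u_1,\dots,u_p$ in this order. The list has at least $s$ entries,
and the entry $e$ in position $i\ge0$ has $2s-w(e)\le i$. This gives the lower bound
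in~\eqref{high}.

\emph{Upper bounds.} Let $1\le t\le s$. The edges with sum below $t$ lie in $A\cup C_j$,
where $j$ is the number of indices with $t_j<t$. There are at most $e(A)\le s+1$ of them if
$j=0$, and at most $R_j\le t_j+s+1\le s+t$ otherwise. This proves~\eqref{low}.

An edge with sum at least $s+t$ has weight at least $t$ at both ends. Suppose that
$t>\delta$. Then the number of such edges is at most $e(B)\le s+1$ or at most $S_j$, where
$j$ is the first index with $t_j\ge t$. We have $S_j\le2s+1-t_j$: this follows from (F2) if
$t_j=s-Q_j$, and from $R_j+S_j\le m$ if $t_j=R_j-s-1$.

Suppose that $t\le\delta$. If $P_n\ge s+t$, then at least $s+t$ low edges have sum below
$s+t$, and we are done. Otherwise all low edges have sum below $s+t$. Let $u_i$ be the last
of $u_1,\dots,u_p$ with weight at least $t$. The number of edges with sum at least $s+t$ is
at most
\[
e(C)+Q_0+(\delta-w(u_i))+d_B(u_i)\le 2s+1-t.\qedhere
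\]
\end{proof}

Two remarks shorten the applications. First, (F2) is automatic if $n\le2$ and the vertices
of $C$ have degree at most $s+1$. Second, given (F3), condition (F5) follows from
\begin{equation}\label{easy}
e(A,C)+e(C)+\delta\le\min\{s+1,\ 2s+1-e(A)\}.
\end{equation}
Indeed, if $Y$ is the left-hand side, then $e(A,B)=2s+1+2\delta-e(A)-Y$, while
$e(A-z)<\delta$ implies $d_B(z)\le s+\delta-e(A)$.

\begin{lemma}\label{two}
Let $(L,H)$ be a partition of $V$ with $e(L)\ge s$, $e(H)\ge s/2$, and $d(u)\le s+1$ for
all $u\in L$. Then $G$ is good.
\end{lemma}

\begin{proof}
Moving vertices to $H$, we may assume that $L$ is minimal with $e(L)\ge s$. Write
$e(L)=s+\eps$ and $e(H)=s-\delta_0$. If $\delta_0\le0$ or $\eps\le1$, use the frame
$(L,\emptyset,H)$ and~\eqref{easy}.

So let $1\le\delta_0\le s/2$ and $\eps\ge2$. By minimality, all degrees in $G[L]$ exceed
$\eps$. Hence $s>e(L-u)\ge\eps d_L(u)/2$ for each $u\in L$, and so
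\[
\eps<d_L(u)\le\frac{2(s+\eps)}{2+\eps}\le\frac s2+1 .
\]
In particular $e(L-u)\ge\delta_0$, and $e(L,H)=s+1+\delta_0-\eps\ge2\delta_0$. Fix
$2\delta_0$ edges of $G[L]$. Some $u\in L$ with $d_H(u)\ge1$ meets at most $2d_H(u)$ of
them. The frame $(L-u,u,H)$ has deficit $\delta=\delta_0-d_H(u)$ and satisfies
$e(L-u)\ge2\delta$. Furthermore $P_0+Q_1\ge s$, $P_1+Q_1=2s+\eps-\delta_0>s+\delta$, and
$d_L(u)+\delta\le s+1$. So Lemma~\ref{frame} applies, by~\eqref{easy}.
\end{proof}

\begin{lemma}\label{move}
Let $\Delta\le s+1$, and let $(L,H)$ be a partition of $V$ with $e(L)\le s$ and
$\lambda:=2e(L)+2e(H)-3s\ge0$. For $y\in H$ put $\gamma(y)=d_L(y)-d_H(y)$. Then $G$ is good
in each of the following cases:
\begin{itemize}
\item[(a)] some $y\in H$ has $d_L(y)\ge s-e(L)$ and $-\lambda\le\gamma(y)\le\lambda+4$;
\item[(b)] $e(H)\le e(L)$, and $\gamma(y)\le\lambda+4$ for all $y\in H$.
\end{itemize}
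\end{lemma}

\begin{proof}
Let $a=e(L)$ and $b=e(H)$. By Lemma~\ref{two} we may assume $a<s$.

(a) The frame $(L,y,H-y)$ has $P_1\ge s$ and deficit $\delta=s-b$, so
\[
2\delta=2a-s-\lambda\le a-1-\lambda\le s-2-\lambda .
\]
From $2d_H(y)\le s+1+\lambda$ we get $2(a+b-d_H(y))\ge2s-1$, which yields (F1). Next,
$P_1+Q_1=a+b+\gamma(y)\ge s+\delta+1$, which yields (F4). Finally $2d_L(y)\le s+5+\lambda$
gives $d_L(y)+\delta\le s+1$, which is~\eqref{easy}.

(b) We use induction on $s-a$. Let $q=e(L,H)$, so $q>2(s-a)$. If $\gamma$ takes a positive
value, let $y$ maximize $\gamma$. Otherwise, since
$\sum_{y\in H}\gamma(y)=q-2b\ge1-\lambda$, we can choose $y$ with $d_L(y)\ge1$ and
$\gamma(y)\ge-\lambda d_L(y)/q$. If $d_L(y)\ge s-a$, then (a) applies.

If not, then $1\le d_L(y)<q/2$, and we move $y$ to $L$. This increases $a$, keeps it below
$s$, and replaces $\lambda$ by $\lambda'=\lambda+2\gamma(y)\ge0$. Every new value of
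$\gamma$ is at most $\max\{\gamma(y),0\}+2\le\lambda'+4$, so the induction hypothesis
applies.
\end{proof}

The last two lemmas place a vertex of large degree in the middle of a frame.

\begin{lemma}\label{big}
Let $d(x)=s+1+k$ with $k\in\mathbb Z$, and let all other degrees be at most
$\min\{s+1,s+1-k\}$. Then $G$ is good if $V-x$ has a partition $(L,H)$ such that
\begin{itemize}
\item[(i)] $e(L)+e(H)\ge\max\{s,\ s-k-2\}$;
\item[(ii)] $e(L),e(H)\ge-k$;
\item[(iii)] $d_L(x)$ and $d_H(x)$ are at most $s+1$, and they are at least $(s+k)/2$ if
$k\le0$ and at least $(s+k-1)/2$ if $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=e(L)$, $b=e(H)$, $\alpha=d_L(x)$ and $\beta=d_H(x)$. By (i) and symmetry we may
assume $a+\alpha\ge s$. By (ii) and (iii), $b+2\beta\ge s$. So if $a\ge s$, then
Lemma~\ref{two} applies to $(L,H+x)$.

Let $a<s$. The frame $(L,x,H)$ satisfies (F1)--(F3), so assume that $\delta=s-b-\beta>0$.
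Then $\delta\le\beta$, and hence $a\ge s-b=\delta+\beta\ge2\delta$. Also
$\delta=\alpha-1-k-b<\alpha$, so $P_1+Q_1=a+\alpha+b>s+\delta$. This is (F4). The graph
$G-x$ has $2s-k$ edges, so $e(L,H)\ge s+1-k-b\ge2\delta$ by (iii). If $e(L-z)<\delta$, then
\[
e(L-z,H)\ge(2s-k)-b-(s+1-k)-(\delta-1)=\beta\ge\delta .
\]
This is (F5).
\end{proof}

\begin{lemma}\label{clique}
Let $\Delta\le s+1$ and $G\ne K_5$. If $d(x)=s+1-j$ and the neighborhood $N$ of $x$
contains a clique $K$ of order $2j+4$, then $G$ is good.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{big} with $k=-j$. Describe a partition of $V-x$ by signs, with $+1$ on
$L$ and $-1$ on $H$. Let $f$ be the sum, over the edges of $G-x$, of the product of the two
signs. Then $f=2e(L)+2e(H)-2s-j$, so (i) holds as soon as
\begin{equation}\label{goal}
f>\max\{-j-2,\ j-6\}.
\end{equation}
Condition (iii) holds if the signs on $N$ have sum $0$ or $1$. Vertices outside $N$ receive
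independent uniformly random signs.

Let $j\ge1$. Put $h=\lceil j/2\rceil$ and $n=|N\setminus K|=s-3-3j$. Exactly $2n-2j^2$
edges of $G-x$ do not lie inside $K$, so $n\ge j^2\ge2h-1$. Let $T\in\{2h-1,2h\}$ have the
parity of $n$. Choose, uniformly and independently, signs with sum $2h$ on $K$ and signs
with sum $-T$ on $N\setminus K$. Then (iii) holds. Each side contains at least
$\lfloor j/2\rfloor+2$ vertices of $K$, and so at least $j$ edges, which is (ii).

The edges inside $K$ contribute $2h^2-j-2$ to $f$. The expected contribution of an edge
between $K$ and $N\setminus K$ is $-hT/((j+2)n)$. That of an edge inside $N\setminus K$ is
$(T^2-n)/(n(n-1))\ge-1/n$, and that of any other edge is $0$. Therefore
\[
\mathbb E f>2h^2-j-2-\max\Bigl\{2,\frac{4h^2}{j+2}\Bigr\}.
\]
For $j\le2$ the right-hand side equals $-j-2$. For $j\ge3$ it is at least
$\min\{\frac{j^2}2-2,\frac{j^3}{2j+4}\}-j-2\ge j-6$. So some outcome
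satisfies~\eqref{goal}.

Let $j=0$, and choose uniformly random signs with sum $0$ or $1$ on $N$. An edge inside $N$
has expected contribution $-1/s$ if $s$ is odd, and $-1/(s+1)$ if $s$ is even. So some
outcome satisfies~\eqref{goal}, unless $s$ is odd, all $2s$ edges of $G-x$ lie in $N$, and
$f=-2$ for every bisection of $N$.

In this last situation let $(a_{uv})$ be the adjacency matrix. Exchanging two vertices
$u,u'\in N$ of opposite sign shows that the numbers $a_{uv}-a_{u'v}$,
$v\in N\setminus\{u,u'\}$, have equal sums on the two halves of any bisection of
$N\setminus\{u,u'\}$. Hence these numbers are all equal. For $u\in K$ and $u'\notin K$
their common value is $0$ or $1$. If it is $0$ for one $u\in K$, then it is $0$ for all
$u\in K$, and $u'$ is adjacent to all of $K$; any two such vertices $u'$ are adjacent.
Otherwise $u'$ is isolated in $G-x$, and every other vertex of $N\setminus K$ is adjacent
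to all of $K$. Thus $G-x$ is $K_{s+1}$, or $K_s$ together with an isolated vertex.

As $G-x$ has $2s$ edges, either $s=3$ and $G=K_5$, or $s=5$ and $G$ is $K_6$ with a pendant
edge. In the latter case give the $K_6$ the weights $0,0,2,4,5,5$, with weight $0$ at both
ends of the pendant edge. The sums are
\[
0,0,2,2,4,4,5,5,5,5,6,7,7,9,9,10,
\]
so this weighting is well guarded.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

By Fact~\ref{guard}, it suffices to show that $G\neq K_5$ is good. There are two cases.

\begin{case}
$\Delta=s+1+k$ with $1\le k\le s$.
\end{case}

Let $x$ have degree $\Delta$ and neighborhood $N$. The graph $G-x$ has $2s-k\ge s$ edges.

\begin{claim}\label{cover}
We may assume that every $A\subseteq V-x$ with $e(A)\ge1$ and $|A|\le k+1$ meets at most
$s-k-2+|A|$ edges of $G-x$.
\end{claim}

Otherwise, adding vertices that each meet a new edge, we obtain such a set $A$ that meets
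at least $s$ edges of $G-x$. Take the frame $(A,C,\{x\})$ in which the vertices with a
neighbor in $A$ come first in $C$. Then $P_n\ge s$ and $Q_0\ge\Delta-|A|\ge s$. Also
$P_{j-1}\ge\min\{j,s\}$ and $Q_j\ge s-j$, which gives (F1). Condition (F2) follows from
$|A|\le k+1$ and $e(C)\le s-k$. So $G$ is good, and the claim is proved.

Taking for $A$ the two ends of an edge shows that $k\le s-1$, and that all vertices other
than $x$ have degree at most $s+1-k$ in $G$.

\begin{claim}
$G-x$ has a matching $M$ with $k+2$ edges.
\end{claim}

Suppose that a maximal matching has $\nu\le k+1$ edges. Every edge of $G-x$ has a matched
end. If $\nu\le k$, choose a random end of each matching edge, and add the other end of one
of them. On average these $\nu+1$ vertices meet at least $\nu+(2s-k-\nu)/2=s-(k-\nu)/2$
edges, contrary to Claim~\ref{cover}.

If $\nu=k+1$, choose both ends of one random matching edge, neither end of a second random
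matching edge, and a random end of each of the others. Every matched vertex is chosen with
probability $1/2$. On average these $k+1$ vertices meet at least $k+(2s-2k-1)/2>s-1$ edges,
again contrary to Claim~\ref{cover}. This proves the claim.

Split $N$ into pairs, including as pairs the edges of $M$ inside $N$. If $|N|$ is odd,
either attach the leftover vertex to a pair or leave it as a group of its own, whichever
makes the number of groups even. There are $p\ge(s+k)/2>1$ groups. Put a uniformly random
set of $\lfloor p/2\rfloor$ groups into $L$ and the others into $H$. A vertex outside $N$
that is matched by $M$ into $N$ follows its partner. The remaining edges of $M$, and the
remaining vertices of $G-x$, are placed by independent fair coins.

No edge of $M$ is cut. Any other edge of $G-x$ is cut with probability at most
$\frac{p}{2(p-1)}\le\frac12+\frac1{s+k-2}$. Hence
\[
\mathbb E\,e(L,H)\le s-k-1+\frac{2(s-k-1)}{s+k-2}<s-k+1,
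\]
and some outcome has $e(L)+e(H)\ge s$. Each side contains at least $(s+k-1)/2$ vertices of
$N$, and therefore at most $(s+k+3)/2\le s+1$. So $G$ is good by Lemma~\ref{big}.

\begin{case}
$\Delta\le s+1$.
\end{case}

All frames below have $n\le 2$ and $e(A)\le s$, so (F2) and (F3) are automatic. For
$\zeta\in\mathbb R^V$ define
\[
f(\zeta)=\sum_{uv\in E}\zeta_u\zeta_v,\qquad D(\zeta)=\sum_{u}d(u)\zeta_u,\qquad
g_u(\zeta)=\sum_{v:\,uv\in E}\zeta_v .
\]
If $\zeta$ is the sign vector of a partition $(L,H)$, with $+1$ on $L$, then
$D(\zeta)=2e(L)-2e(H)$, and the number $\lambda$ of Lemma~\ref{move} equals $f(\zeta)+1$.

\begin{claim}
There are $\xi\in[-1,1]^V$ and $\mu\ge0$ such that $D(\xi)=0$, $f(\xi)\ge\mu m$, and
$K=\{u:|\xi_u|<1\}$ is a (possibly empty) clique. Moreover, $g_u(\xi)=\mu d(u)$ for
$u\in K$, and $g_u(\xi)\le\mu d(u)$ if $\xi_u=-1$.
\end{claim}

Let $\xi$ maximize $f$ on $[-1,1]^V$ subject to $D=0$, with $|K|$ as small as possible.
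Suppose that $u,v\in K$ are not adjacent. Then $f$ is affine on the line through $\xi$ on
which $D=0$ and only $\xi_u,\xi_v$ vary. By maximality $f$ is constant there, and moving to
the boundary reduces $|K|$. So $K$ is a clique.

The constraints are linear, so there is a Lagrange multiplier $\mu$: the number
$g_u(\xi)-\mu d(u)$ is zero on $K$, nonnegative if $\xi_u=1$, and nonpositive if
$\xi_u=-1$. Replacing $\xi$ by $-\xi$ if necessary, we have $\mu\ge0$. Since
$\sum_u g_u(\xi)=D(\xi)=0$,
\[
2f(\xi)=\sum_u\xi_u\bigl(g_u(\xi)-\mu d(u)\bigr)=\sum_u|g_u(\xi)-\mu d(u)|\ge2\mu m ,
\]
which proves the claim.

If $\zeta$ agrees with $\xi$ outside $K$ and $\eps=\zeta-\xi$, then expanding $f$ gives
\begin{equation}\label{expand}
f(\zeta)\ge\mu\bigl(m+D(\zeta)\bigr)+\sum_{\{u,v\}\subseteq K}\eps_u\eps_v .
\end{equation}
Write $K=\{v_1,\dots,v_r\}$ with $\xi_{v_1}\ge\dots\ge\xi_{v_r}$. For $0\le l\le r$ let
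\[
L_l=\{u:\xi_u=1\}\cup\{v_1,\dots,v_l\},\qquad H_l=V\setminus L_l,
\]
and put $a_l=e(L_l)$ and $b_l=e(H_l)$. From $D(\xi)=0$ we get $a_0\le b_0$ and $a_r\ge b_r$.

\begin{claim}\label{ends}
We may assume that $a_0<s<a_r$.
\end{claim}

If $a_0\ge s$, use Lemma~\ref{two}. Suppose that $a_r\le s$. Let $\zeta$ be the sign vector
of $(L_r,H_r)$, and let $\eta=\sum_u\eps_u$. As $0\le\eps_u\le2$,
inequality~\eqref{expand} gives $\lambda\ge1+\mu m+\max\{0,\eta^2/2-\eta\}$. Every
$y\in H_r$ has $\gamma(y)=g_y(\zeta)\le\mu m+\eta\le\lambda+1$. So Lemma~\ref{move}(b)
applies, and the claim follows.

Next we round all vertices of $K$ but one. For $x=v_l$, let $\zeta^x$ be $1$ on $L_{l-1}$,
$0$ at $x$, and $-1$ on $H_l$. With $\eps=\zeta^x-\xi$, put
\[
t=\xi_x,\qquad \eta=\sum_{u\in K-x}\eps_u,\qquad \rho=\sum_{u\in K-x}(\eps_u^2+2t\eps_u).
\]
Evaluating $f$, $D$ and $g$ at $\zeta^x$, we obtain
\begin{gather}
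f\ge\mu(m+D)+\tfrac12(\eta^2-\rho),\label{f}\\
g_x=\mu d(x)+\eta,\qquad g_v=\mu d(v)+\eta-t+|\eps_v|\quad(v\in K\cap H_l).\label{g}
\end{gather}
If $u$ precedes $x$, then $0<\eps_u\le1-t$, and the term of $u$ in $\rho$ is at most
$(1+t)|\eps_u|$. If $u$ follows $x$, then $0<-\eps_u\le1+t$, and its term is at most
$(1-t)|\eps_u|$. In both cases
\begin{equation}\label{term}
\eps_u^2+2t\eps_u\le1-t^2\qquad\text{and}\qquad \eps_u^2+2t\eps_u<2|\eps_u| .
\end{equation}
In particular $\rho\le r-1$. Since $D=2(a_{l-1}-b_{l-1})+d(x)$, we also have
\begin{equation}\label{D}
m+D\ge s+1+d(x)\qquad\text{if }b_{l-1}\le s .
\end{equation}

\begin{claim}\label{jump}
We may assume that $a_{l-1}+b_l\ge s$ for $1\le l\le r$.
\end{claim}

Suppose that $a_{l-1}+b_l\le s-1$, and let $x=v_l$ have degree $s+1-i$. At $\zeta^x$ we
have $D=2(a_l-b_l)-d(x)\ge-m$. So~\eqref{f} gives
\[
-\tfrac12(r-1)\le f=2(a_{l-1}+b_l)-(m-d(x))\le-i-2 .
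\]
Thus $K-x$ has at least $2i+4$ vertices, and $G$ is good by Lemma~\ref{clique}. This proves
the claim.

By Claim~\ref{ends} there is a $j$ with $a_j\le s<a_{j+1}$. Let $y=v_{j+1}$. If
$b_j\ge s$, then the frame $(L_j,y,H_{j+1})$ has $\delta\le0$, and it satisfies (F1) by
Claim~\ref{jump}. So assume that $b_j<s$.

\begin{claim}
We may assume that $r\ge4$ and $1\le j\le r-2$.
\end{claim}

Otherwise consider $\zeta^y$. By~\eqref{term}, either $\rho\le2$, or $y$ is first or last
in $K$ and $\rho<2|\eta|$. By \eqref{f}, \eqref{g} and~\eqref{D},
\[
f-cg_y\ge\tfrac12(\eta^2-\rho)-c\eta\qquad(c=0,1,2).
\]
The right-hand side is at least $-1-c^2/2$ in the first case, and it exceeds $-(1+c)^2/2$
in the second. As $f$ and $g_y$ are integers, $f\ge-1$, $f-g_y\ge-1$ and $f-2g_y\ge-5$.
The partition $(L_j,H_j)$ has $\lambda=f-g_y+1$ and $\gamma(y)=g_y$. So $\lambda\ge0$ and
$-\lambda\le\gamma(y)\le\lambda+4$, and Lemma~\ref{move}(a) applies. This proves the claim.

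For the rest of the proof let $x=v_j$. The quantities $f,g,t,\eta,\rho,\eps$ now refer to
$\zeta^x$. Put
\[
A=L_{j-1},\quad H=H_j,\quad a=e(A),\quad b=e(H),\quad\alpha=d_A(x),\quad\beta=d_H(x),
\]
and let $\delta_0=s-b-\beta$ and $\delta_1=s-a-\alpha\ge0$. For $v\in K\cap H$ consider
the frame
\[
\mathcal F_v=(A,(x,v),H-v).
\]
Since $xv$ is an edge, its deficit is $\delta=\delta_0+1$. By Claim~\ref{jump} and
$a_{j+1}>s$, the frame $\mathcal F_y$ satisfies (F1). So we are done if $\delta_0<0$.
Assume that $\delta_0\ge0$; then~\eqref{D} applies.

\begin{claim}\label{three}
We have $f+\alpha\ge0$ and $f+\beta\ge0$, and $f+\alpha+g_v\ge0$ for all $v\in K\cap H$.
\end{claim}

Note that $2\alpha=d(x)+g_x$, $2\beta=d(x)-g_x$ and $d(x)\ge r-1$. By
\eqref{f}--\eqref{D}, both $2(f+\alpha)$ and $2(f+\beta)$ are at least
$\eta^2-|\eta|\ge-\frac14$. By~\eqref{term}, $\rho\le(r-2)(1-t^2)+2|\eps_v|$. As $r\ge4$,
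this gives
\[
2(f+\alpha+g_v)\ge\eta^2+3\eta+1+2t^2-2t\ge-\tfrac74 .
\]
The three quantities are integers, so the claim follows.

From $2(a+b)=m-\alpha-\beta+f$ we obtain
\begin{equation}\label{ab}
a=2\delta_0+\delta_1+1+f+\beta,\qquad b=\delta_0+2\delta_1+1+f+\alpha .
\end{equation}
If $\delta_1=0$, use the frame $(A,x,H)$, whose deficit is $\delta_0$. It satisfies (F1) by
Claim~\ref{jump}. It satisfies (F4) because $a>2\delta_0$ and $b>\delta_0$, and it
satisfies~\eqref{easy} because $\alpha+\delta_0\le\alpha+a=s$.

So let $\delta_1\ge1$. By~\eqref{ab} and Claim~\ref{three} we have $a\ge2\delta$, and in
$\mathcal F_v$,
\[
P_1+Q_1=s+\delta+\delta_1+f+\alpha,\qquad P_2+Q_2=P_1+Q_1+g_v .
\]
Hence every $\mathcal F_v$ satisfies (F4).

It remains to examine (F5) for $\mathcal F_y$. Let $\Gamma=g_x+g_y-f$. Using
\eqref{f}--\eqref{D}, $|\eps_y|\le1+t$ and $r\ge4$, we find
\begin{equation}\label{Gamma}
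\Gamma\le2\eta+1-\tfrac12\eta^2+\tfrac12(r-1)\le\eta+r-1\le2\alpha .
\end{equation}
We have $2d_A(y)=d(y)-1+g_y\le s+g_y$. Together with~\eqref{ab} and $a=s-\alpha-\delta_1$,
this gives
\begin{equation}\label{cut}
2\bigl(d_A(y)+\delta+\alpha\bigr)\le2s+1-2\delta_1+\Gamma .
\end{equation}
By~\eqref{Gamma} and~\eqref{cut}, $d_A(y)+\delta\le s$, and therefore
\[
e(A,H-y)=s+\delta+\delta_1-d_A(y)\ge2\delta .
\]
So Lemma~\ref{frame} applies to $\mathcal F_y$, unless the second part of (F5) fails.

Suppose that it fails. Then some $z\in A$ has $e(A-z,H-y)<\delta$. Also~\eqref{easy} fails,
that is, $d_A(y)+\delta+\alpha\ge s+1$. By~\eqref{cut}, $\Gamma\ge2\delta_1+1$. Let
$v=v_{j+2}$. The property of $z$ gives $d_A(v)\le\delta$, while \eqref{g}
and~\eqref{Gamma} give
\[
2d_A(v)=d(v)-1+g_v>r-3+\eta\ge\Gamma-2\ge2\delta_1-1 .
\]
Thus $\delta_1\le d_A(v)\le\delta$. In the frame $\mathcal F_v$ we therefore have
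\begin{gather*}
P_2=s-\delta_1+d_A(v)\ge s,\qquad P_0+Q_1=a+b\ge s,\\
P_1+Q_2=P_2+Q_2-d_A(v)>s,
\end{gather*}
which is (F1). Finally, $\alpha+d_A(v)+1+\delta\le\alpha+a+1\le s+1$, which
is~\eqref{easy}. By Lemma~\ref{frame}, $G$ is good. This completes the proof of
Theorem~\ref{main}. \qed

\end{document}
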